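\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{On Gabber's theorem for quantizations in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S80; Secondary 17B63, 17B50}

\begin{abstract}
Let $M$ be a torsion-free module over an arbitrary quantization of a Poisson ring. We show that the multiplicity of $M$ along a component of its support of characteristic $p$ is divisible by $p^r,$ where $2r$ is the rank of the Poisson bracket on the conormal space. The exponent is optimal. This extends Gabber's involutivity theorem to positive and mixed characteristic, and at closed points it is a Kac-Weisfeiler divisibility theorem with no assumption on the center. We also show that if a symplectic form has nondegenerate Cartier transform, then all its formal quantizations become simple after inverting $\hbar.$
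\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an associative ring, and let $\hbar\in A$ be a central non-zero-divisor such that $B=A/\hbar A$ is commutative. An $A$-module will be called torsion-free if $\hbar$ acts on it injectively. We write $\ad(a)$ for the operator $[a,\ ],$ and $\kappa(\fp)$ for the residue field of a prime ideal $\fp\subset B.$

\begin{defin}
Let $c\geq 1.$ We call $A$ a quantization of $B$ of order $c$ if $[A,A]\subset\hbar^cA.$ In this case $B$ is given the Poisson bracket
$$\lbrace a \bmod \hbar,\ b\bmod\hbar\rbrace=\hbar^{-c}[a,b]\bmod \hbar,\quad a,b\in A.$$
\end{defin}

No ground field, finiteness, or condition on the center is required. Besides formal deformations, the definition covers Rees rings of filtered rings with commutative associated graded ring, and flat algebras over a discrete valuation ring with commutative special fiber.

\begin{defin}
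Let $\fp$ be a prime ideal of a Poisson ring $B.$ The bracket induces an alternating $\kappa(\fp)$-bilinear form on the conormal space $\fp B_\fp/\fp^2B_\fp.$ We denote its rank by $2r(\fp).$
\end{defin}

Thus $r(\fp)=0$ exactly when $\lbrace \fp,\fp\rbrace\subset\fp,$ that is, when $\fp$ is coisotropic. If $\fp$ defines a $d$-dimensional subvariety $V$ of a $2n$-dimensional symplectic variety $(X,\omega)$ over a perfect field, then $r(\fp)=n-d+\frac12\rank(\omega|_V).$ Our main result is the following

\begin{theorem}\label{main}
Let $A$ be a quantization of $B,$ and let $M$ be a torsion-free $A$-module. Let $\fp\subset B$ be a prime ideal such that the $B_\fp$-module $(M/\hbar M)_\fp$ has finite length $m>0.$ If $\kappa(\fp)$ has characteristic $p>0,$ then $p^{r(\fp)}$ divides $m.$ If $\kappa(\fp)$ has characteristic $0,$ then $r(\fp)=0.$
\end{theorem}

The exponent cannot be increased. Let $\kk$ be a field of characteristic $p,$ and let $A$ be the Weyl algebra over $\kk[\hbar]$ with generators $x_i,y_i,$ $1\leq i\leq n,$ where $[x_i,y_j]=\delta_{ij}\hbar.$ It acts on
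$$M=\kk[\hbar][x_1,\dots,x_n]/(x_1^p,\dots,x_r^p),\quad y_i=-\hbar\,\partial/\partial x_i.$$
For $\fp=(x_1,\dots,x_r,y_1,\dots,y_n)$ we have $r(\fp)=r$ and $m=p^r.$

The characteristic $0$ statement is Gabber's theorem \cite{G}, of which we obtain another proof for torsion-free modules. In characteristic $p$ the support need not be coisotropic. As Van den Bergh observed [\cite{V}, Section 4 and Appendix B], the trace argument of Gabber still shows that $\fp$ is coisotropic when $m$ is prime to $p.$ That argument needs $M$ only modulo $\hbar^2,$ but it produces a single factor of $p.$ For the first Weyl algebra modulo $p^2$ see also \cite{MT}.

The case of a closed point belongs to the circle of the Kac-Weisfeiler conjecture, proved by Premet \cite{P} and approached through deformations by Premet and Skryabin \cite{PS}. Tikaradze \cite{T} derived divisibility by $p^n$ at a closed point of a $2n$-dimensional symplectic leaf from a local decomposition with a Weyl algebra factor, for quantizations having a large center. Theorem \ref{main} needs neither the center nor the leaf. It applies to supports of every dimension, where it gives a substitute for Bernstein's inequality (Corollary \ref{bernstein}).

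A general quantization need not have a Weyl algebra factor, so we argue differently. We blow up $A$ repeatedly along $M,$ as in the Newton-Puiseux algorithm, until a Weyl algebra appears. A blow-up may lower $r(\fp),$ but only by creating an inseparable residue extension, whose degree makes up for the loss.

Our second result shows that without a large center there may be no modules of finite rank at all. Bezrukavnikov and Kaledin \cite{BK} treat symplectic forms killed by the Cartier operator $C,$ and ask what happens for forms with $C(\omega)=\omega$ [\cite{BK}, Remark 1.14].

\begin{theorem}\label{simple}
Let $(X,\omega)$ be a connected affine symplectic variety over an algebraically closed field $\kk$ of characteristic $p>2.$ Assume that the $2$-form $C(\omega)$ is everywhere nondegenerate. Let $A$ be a topologically free $\kk[[\hbar]]$-algebra quantizing $\kk[X]$ with the bracket of $\omega$ (of order $1$). Then $A[\hbar^{-1}]$ is a simple ring.
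\end{theorem}

The hypothesis holds for all log-canonical symplectic forms on tori, and on a dense open subset of any affine surface whose symplectic form is not exact. The proof uses an induction on approximately central elements similar to the ones used over $\mathbb Z/p^n\mathbb Z$ in \cite{SV} and \cite{T2}.

\section{Auxiliary Lemmas}

The first lemma is a standard localization procedure.

\begin{lemma}\label{localize}
Let $A$ be a quantization of $B$ of order $c,$ let $M$ be a torsion-free $A$-module, and let $S\subset B$ be a multiplicative set. There exist a quantization $A_S$ of $S^{-1}B$ of order $c,$ with a homomorphism $A\to A_S,$ and a torsion-free $A_S$-module $M_S$ with $M_S/\hbar M_S=S^{-1}(M/\hbar M).$ Both $A_S$ and $M_S$ are $\hbar$-adically complete.
\end{lemma}
\begin{proof}
For $g\in A/\hbar^iA,$ left and right multiplication by $g$ commute, and the $i$-th power of their difference is $0.$ By the binomial formula $g^ia$ is a left multiple of $g$ for every $a,$ and $ag=0$ implies $g^ia=0.$ The same holds with sides exchanged. So the preimage $S_i$ of $S$ in $A/\hbar^iA$ is a denominator set. Put
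$$A_S=\varprojlim S_i^{-1}(A/\hbar^iA),\quad M_S=\varprojlim S_i^{-1}(M/\hbar^iM).$$
The sequences $0\to M/\hbar^iM\xrightarrow{\hbar^j}M/\hbar^{i+j}M\to M/\hbar^jM\to0$ remain exact after localizing and passing to the limit in $i.$ Hence $M_S$ is torsion-free and $M_S/\hbar^jM_S=S_j^{-1}(M/\hbar^jM).$ The same applies to $A$; in particular $A_S/\hbar^cA_S$ is commutative.
\end{proof}

The next lemma compares the loss of rank at a closed point with the degree of the point.

\begin{lemma}\label{point}
Let $K$ be a field. Equip $K[Y_1,\dots,Y_{2r}]$ with a $K$-linear Poisson bracket such that the $\lbrace Y_i,Y_j\rbrace$ form an invertible matrix over $K.$ Let $\fq$ be a maximal ideal with residue field $K',$ and put $e=\dim_{K'}\Omega^1_{K'/K}.$ Then $r(\fq)\geq r-e.$ In characteristic $p$ the degree $[K':K]$ is divisible by $p^e,$ and in characteristic $0$ we have $e=0.$
\end{lemma}
\begin{proof}
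In the exact sequence
$$\fq/\fq^2\xrightarrow{\ d\ }\bigoplus_{i}K'dY_i\to\Omega^1_{K'/K}\to0$$
the middle term is a symplectic space of dimension $2r,$ and the form on $\fq/\fq^2$ is pulled back from it. The image of $d$ has codimension $e,$ so the form has rank at least $2r-2e$ on it. In characteristic $p$ we have $p^e=[K':K\,K'^p],$ and in characteristic $0$ the extension is separable.
\end{proof}

For the rest of this section we fix the following data.

\begin{enumerate}
\item[$(*)$] A quantization $A$ of order $c,$ a two-sided ideal $\fm\ni\hbar$ such that $\kappa=A/\fm$ is a field, and a torsion-free $A$-module $L$ such that $L/\hbar L$ has length $m>0,$ with all composition factors isomorphic to $\kappa.$ Moreover, elements $y_1,\dots,y_{2r}\in\fm$ such that the elements $\omega_{ij}=\hbar^{-c}[y_i,y_j]\bmod\fm$ form an invertible matrix over $\kappa.$
\end{enumerate}

A lattice is an $A$-submodule $\Lambda\subset L[\hbar^{-1}]$ such that $\hbar^kL\subset\Lambda\subset\hbar^{-k}L$ for some $k.$ Comparing $\Lambda$ with a sublattice $\hbar^kL,$ we see that $\Lambda/\hbar\Lambda$ also has length $m,$ with all composition factors isomorphic to $\kappa.$

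Put $J=\sum_i y_iA+\hbar^cA.$ This is a two-sided ideal contained in $\fm.$ We call a rational number $\sigma\geq0$ admissible if
$$\sum_{b+i\sigma\geq0}\hbar^bJ^iL\qquad(b\in\mathbb Z,\ i\geq0)$$
is a lattice. If $\sigma$ is admissible, then so is every rational number in $[0,\sigma].$ Furthermore,
\begin{equation}\label{criterion}
\text{if } J^q\Lambda\subset\hbar^P\Lambda \text{ for a lattice }\Lambda,\text{ then } P/q \text{ is admissible}\quad(q\geq1,\ P\geq0).
\end{equation}
Indeed, in this case $J^i\Lambda\subset\hbar^{P\lfloor i/q\rfloor}\Lambda,$ so $\hbar^bJ^i\Lambda\subset\hbar^{-P}\Lambda$ whenever $b+iP/q\geq0.$ For an admissible $\sigma=a/N,$ written in lowest terms, we put
$$F_n=\sum_{bN+ia\geq n}\hbar^bJ^iL,\quad n\in\mathbb Z.$$
These are lattices, and they satisfy
$$F_{n+1}\subset F_n,\quad \hbar F_n=F_{n+N},\quad JF_n\subset F_{n+a}.$$

The following lemma selects the slope of the blow-up. It is a variant of the existence of fundamental strata for $p$-adic groups \cite{Bu}.

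\begin{lemma}\label{slope}
There is an admissible $\sigma=a/N$ with $0<\sigma\leq c/2$ having the following property. If $\sigma<c/2,$ then for every $k\geq1$ there exists $n$ with $J^kF_n\not\subset F_{n+ka+1}.$
\end{lemma}
\begin{proof}
We may assume that $c/2$ is not admissible. We claim that every admissible $\sigma=a/N$ is bounded above by an admissible number with denominator at most $m.$

Let $\mathcal C$ be the set of lattices occurring among the $F_n.$ Since $F_0/\hbar F_0$ has length $m,$ multiplication by $\hbar$ has at most $m$ orbits on $\mathcal C.$ For $\Lambda\in\mathcal C$ let $n(\Lambda)$ be the largest $n$ with $F_n=\Lambda,$ and put $f(\Lambda)=F_{n(\Lambda)+a}.$ Then
$$J\Lambda\subset f(\Lambda),\quad n(f(\Lambda))\geq n(\Lambda)+a,\quad f(\hbar\Lambda)=\hbar f(\Lambda).$$
The map induced by $f$ on the set of orbits has a cycle. So $f^q(\Lambda)=\hbar^P\Lambda$ for some $\Lambda\in\mathcal C,$ some $1\leq q\leq m,$ and some $P.$ It follows that $PN\geq qa$ and $J^q\Lambda\subset\hbar^P\Lambda.$ Now the claim follows from \eqref{criterion}.

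There are finitely many fractions in $[0,c/2)$ with denominator at most $m.$ Hence there is a largest admissible number $\sigma=a/N.$ It is positive because $J^mL\subset\hbar L.$ Suppose that $J^kF_n\subset F_{n+ka+1}$ for some $k$ and all $n.$ Iterating $N$ times gives $J^{kN}F_0\subset\hbar^{ka+1}F_0.$ Then $\sigma+\frac{1}{kN}$ is admissible by \eqref{criterion}, a contradiction.
\end{proof}

\section{The proof of the main theorem}

The inductive step is contained in the following proposition. We write $W_r(K)$ for the $r$-th Weyl algebra over a field $K.$

\begin{prop}\label{blowup}
Given the data $(*),$ let $K=\kappa(u)$ be the field of rational functions in one variable. Then one of the following holds.
\begin{enumerate}
\item[(i)] The algebra $W_r(K)$ has a module of dimension $m$ over $K.$
\item[(ii)] There exist a quantization $A'$ of some order $c'\geq1,$ with parameter $s,$ a torsion-free $A'$-module $L',$ and primes $\fp_1,\dots,\fp_l$ of $A'/sA'$ with the following properties. The fields $K_j=\kappa(\fp_j)$ are finite extensions of $K,$ the modules $(L'/sL')_{\fp_j}$ have finite lengths $m_j>0,$ and
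$$m=\sum_jm_j[K_j:K],\qquad r(\fp_j)\geq r-\dim_{K_j}\Omega^1_{K_j/K}.$$
Moreover, either all $m_j<m,$ or $c'<c.$
\end{enumerate}
\end{prop}
\begin{proof}
Let $\sigma=a/N$ be as in Lemma \ref{slope}, and put $c'=Nc-2a\geq0.$ Let $s$ be a central variable. Let $A'$ be the subring of $A[\hbar^{-1}][s,s^{-1}]$ generated by $A,$ $s,$ and the elements
$$u=\hbar s^{-N},\quad u^{-1},\quad Y_i=y_is^{-a}\quad(1\leq i\leq 2r).$$
Then
$$L'=\bigoplus_{n\in\mathbb Z}F_ns^{-n}\subset L[\hbar^{-1}][s,s^{-1}]$$
is an $A'$-module on which $s$ acts injectively. Since $\hbar=us^N,$ we have
\begin{equation}\label{commutators}
\begin{gathered}
{[A,A]}\subset s^{Nc}A',\qquad [A,Y_i]\subset s^{Nc-a}A',\\
[Y_i,Y_j]=s^{c'}u^c\cdot\hbar^{-c}[y_i,y_j].
\end{gathered}
\end{equation}
Note that $Nc>Nc-a>c',$ because $a>0.$ In particular the image of $A$ in $A'/sA'$ is central.

Put $G=L'/sL'=\bigoplus_nF_n/F_{n+1}.$ This is a graded module, on which $A,$ $u,$ $Y_i$ act with degrees $0,$ $N,$ $a$ respectively. It is killed by $\fm^m,$ and the $\fm^iG$ are graded $A'$-submodules. Put
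$$H=\bigoplus_{i\geq0}\fm^iG/\fm^{i+1}G,\qquad H_K=K\otimes_{\kappa[u^{\pm1}]}H.$$
Being graded, $H$ is a free $\kappa[u^{\pm1}]$-module. Its rank is the length of $F_0/F_N=F_0/\hbar F_0.$ Hence $\dim_KH_K=m.$

Suppose that $c'=0.$ By \eqref{commutators} the $Y_i$ act on $H_K$ by $K$-linear operators satisfying $[Y_i,Y_j]=u^c\omega_{ij}.$ The matrix $(u^c\omega_{ij})$ is alternating and invertible, so a linear change of the $Y_i$ gives (i).

From now on let $c'>0,$ that is, $\sigma<c/2.$ By \eqref{commutators}, $A'$ is a quantization of $B'=A'/sA'$ of order $c'.$ The images of $A$ and $u$ lie in the Poisson center of $B'.$ So $\fm B'$ is a Poisson ideal, and we have a surjection of Poisson rings
$$\varphi:R=\kappa[u^{\pm1}][Y_1,\dots,Y_{2r}]\to B'/\fm B',$$
where $R$ has the $\kappa[u^{\pm1}]$-linear bracket with $\lbrace Y_i,Y_j\rbrace=u^c\omega_{ij}.$ The ring $R$ acts on $H$ through $\varphi.$

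Let $\fq_1,\dots,\fq_l$ be the maximal ideals of $K[Y_1,\dots,Y_{2r}]$ in the support of $H_K.$ Let $K_j$ be the residue field of $\fq_j,$ and let $m_j$ be the length of $(H_K)_{\fq_j}.$ Then
$$m=\sum_jm_j[K_j:K].$$
The prime ideal $\fq_j\cap R$ contains $\ker\varphi,$ so it determines a prime $\fp_j\supset\fm B'$ of $B'$ with residue field $K_j.$ Since $H$ is the associated graded module of a finite filtration of $G,$ the length of $G_{\fp_j}$ is $m_j.$ The local rings $B'_{\fp_j}$ and $K[Y_1,\dots,Y_{2r}]_{\fq_j}$ have the common Poisson quotient $(B'/\fm B')_{\fp_j}.$ Hence $r(\fp_j)=r(\fq_j),$ and Lemma \ref{point} gives the required inequality.

It remains to show that $c'<c$ if $m_j=m$ for some $j.$ In that case $l=1$ and $K_1=K,$ so each $Y_i$ has a single eigenvalue $\lambda_i\in K$ on $H_K.$ Suppose that all $\lambda_i$ vanish. Then the commuting operators $Y_i$ are nilpotent on $H,$ hence on $G.$ So for some $k$ all products of $k$ of them act on $G$ by $0.$ As $\hbar^cF_n\subset F_{n+a+1},$ this means that $J^kF_n\subset F_{n+ka+1}$ for all $n,$ contradicting Lemma \ref{slope}.

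Thus some $\lambda_i$ is nonzero. Now $Y_i$ is an endomorphism of degree $a$ of the graded free $\kappa[u^{\pm1}]$-module $H$ of rank $m.$ So its determinant $\lambda_i^m$ is a nonzero homogeneous element of degree $ma.$ Since $\deg u=N,$ we get $N\cdot\mathrm{ord}_u(\lambda_i)=a.$ But $a$ and $N$ are coprime, so $N=1$ and $c'=c-2a<c.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c$ be the order of $A.$ We argue by induction on the pair $(m,c),$ ordered lexicographically, for all quantizations at once. Let $r\leq r(\fp)$ be a nonnegative integer. We have to show that $p^r$ divides $m$ in characteristic $p,$ and that $r=0$ in characteristic $0.$

Apply Lemma \ref{localize} with $S=B\setminus\fp.$ This changes none of $m,$ $c,$ $r(\fp),$ so we may assume that $B$ is local with maximal ideal $\fp.$ Let $\fm$ be the preimage of $\fp$ in $A.$ Choose $y_1,\dots,y_{2r}\in\fm$ whose images form a basis of a nondegenerate subspace of $\fp/\fp^2.$ With $L=M$ we obtain the data $(*),$ so Proposition \ref{blowup} applies.

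Suppose that (i) holds. In characteristic $p$ the algebra $W_r(K)$ is Azumaya of rank $p^{2r}$ over its center \cite{R}. Hence all its simple modules over $\overline K$ have dimension $p^r,$ and $p^r$ divides $m.$ In characteristic $0$ the algebra $W_r(K)$ has no nonzero finite dimensional modules unless $r=0.$

Suppose that (ii) holds. Then $(m_j,c')<(m,c)$ for all $j,$ so the theorem holds for $A',$ $L'$ and $\fp_j.$ Put $e_j=\dim_{K_j}\Omega^1_{K_j/K}.$ In characteristic $0$ we have $e_j=0,$ and therefore $r\leq r(\fp_j)=0.$ In characteristic $p,$ the number $m_j$ is divisible by $p^{r(\fp_j)},$ and $[K_j:K]$ is divisible by $p^{e_j}$ (Lemma \ref{point}). Since $r(\fp_j)+e_j\geq r,$ every term of the sum $m=\sum_jm_j[K_j:K]$ is divisible by $p^r.$
\end{proof}

We record what the theorem says about dimensions. Below $v_p$ denotes the $p$-adic valuation.

\begin{cor}\label{bernstein}
Let $B$ be a finitely generated Poisson algebra over a perfect field $\kk$ of characteristic $p,$ and let $A$ be a quantization of $B.$ Let $M$ be a finitely generated torsion-free $A$-module. Let $V$ be an irreducible component of the support of $M/\hbar M,$ of multiplicity $m.$ If the Poisson tensor has rank $2n$ at the generic point of $V,$ then
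$$\dim V+v_p(m)\geq n.$$
\end{cor}
\begin{proof}
Let $\fp$ be the ideal of $V,$ and put $\kappa=\kappa(\fp).$ The image of the conormal space in $\Omega^1_{B/\kk}\otimes_B\kappa$ has cokernel $\Omega^1_{\kappa/\kk},$ of dimension $\dim V.$ Hence $r(\fp)\geq n-\dim V,$ and Theorem \ref{main} applies.
\end{proof}

When $m$ is prime to $p$ this is Bernstein's inequality. At the other extreme, let $A$ be an algebra over a discrete valuation ring $\mathcal O$ with uniformizer $\hbar$ and residue field $\kk=\overline{\kk}.$ Let $M$ be free of finite rank over $\mathcal O,$ with $M/\hbar M$ supported at one point, where the Poisson tensor has rank $2n.$ Then $p^n$ divides the rank of $M.$ For $\mathcal O=\kk[[\hbar]]$ this is the Kac-Weisfeiler type corollary of \cite{T} with its hypotheses on the center and on the leaf removed. It also holds in mixed characteristic, for example for $\hbar=\zeta-1,$ where $\zeta$ is a primitive $p$-th root of unity.

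Passing to Rees rings, both Theorem \ref{main} and Corollary \ref{bernstein} apply to associated cycles of filtered modules. For instance, let $\mathfrak g$ be any finite dimensional Lie algebra over $\kk=\overline{\kk},$ restricted or not. Let $V\subset\mathfrak g^*$ be a component of the associated variety of a finitely generated $U(\mathfrak g)$-module, and let $m$ be its multiplicity. Then $V$ is coisotropic unless $p$ divides $m,$ and
$$\dim V+v_p(m)\geq\tfrac12\max_{\chi\in V}\dim\mathfrak g/\mathfrak g_\chi,$$
where $\mathfrak g_\chi$ is the stabilizer of $\chi.$

\section{The proof of Theorem \ref{simple}}

We keep the assumptions of Theorem \ref{simple} and put $B=\kk[X].$ The Cartier operator $C$ sends closed forms onto all forms. Its kernel consists of the exact forms, and $C(b^p\alpha)=bC(\alpha)$ [\cite{K}, Theorem 7.2]. For an ideal $\fa\subset B$ and a power $q$ of $p,$ let $\fa^{[q]}$ be the ideal generated by the $q$-th powers of elements of $\fa.$ It determines $\fa,$ since the Frobenius map of $B$ is faithfully flat.

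Put $\xi_b=\lbrace b,\ \rbrace$ for $b\in B.$ A vector field $\xi$ is symplectic if $\iota_\xi\omega$ is closed, or equivalently if $\xi$ is a derivation of the Poisson bracket. As $C(\omega)$ is nondegenerate, for a symplectic $\xi$ we may define a vector field $T\xi$ by
$$\iota_{T\xi}C(\omega)=C(\iota_\xi\omega).$$
The map $T$ is additive. When we write $T^k\xi,$ it is part of the assertion that $\xi,T\xi,\dots,T^{k-1}\xi$ are symplectic.

\begin{lemma}\label{cartier}
Let $\xi$ be a symplectic vector field.
\begin{enumerate}
\item We have $T(\xi^p)=\xi.$ Also $T\xi=0$ if and only if $\xi=\xi_h$ for some $h\in B.$
\item Suppose that $\xi(B)\subset\fa^{[p]}.$ Then $(T\xi)(B)\subset\fa.$ If $T\xi=0,$ then $\xi=\xi_h$ with $h\in\fa^{[p]}.$
\item Every Poisson ideal of $B$ has the form $\fa^{[p]}.$
\end{enumerate}
\end{lemma}
\begin{proof}
For a closed form $\alpha$ one has
$$C(\iota_{\xi^p}\alpha-\mathcal L_\xi^{p-1}\iota_\xi\alpha)=\iota_\xi C(\alpha),$$
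where $\mathcal L_\xi$ is the Lie derivative [\cite{BK}, Lemma 2.1]. Take $\alpha=\omega.$ The form $\iota_\xi\omega$ is closed and is killed by $\iota_\xi,$ so it is killed by $\mathcal L_\xi.$ Hence $T(\xi^p)=\xi.$ The rest of (1) is the description of $\ker C.$

The de Rham complex of $B$ is a complex of projective $B^p$-modules with projective cohomology, so it splits. Therefore a closed (respectively exact) $1$-form with coefficients in $\fa^{[p]}$ is a sum of forms $a^p\theta,$ where $a\in\fa$ and $\theta$ is closed (respectively exact). This gives (2).

The fields $\xi_b$ generate the $B$-module of vector fields. So a Poisson ideal is stable under all derivations, and (3) is Cartier descent [\cite{K}, Theorem 5.1].
\end{proof}

For $j\geq1$ put
$$A_j=\lbrace z\in A:\ [z,A]\subset\hbar^jA\rbrace,\qquad D_j(z)=\hbar^{-j}\ad(z)\bmod\hbar\quad(z\in A_j).$$
Then $D_j(z)$ is a symplectic vector field, and it vanishes exactly when $z\in A_{j+1}.$ We have $D_{j+i}(\hbar^iz)=D_j(z).$ If $\tilde b\in A$ lifts $b\in B$ and $q$ is a power of $p,$ then $\ad(\tilde b^q)=\ad(\tilde b)^q.$ Hence $\tilde b^q\in A_q$ and $D_q(\tilde b^q)=\xi_b^q.$

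\begin{lemma}\label{central}
Let $q=p^k$ be the least power of $p$ with $q\geq j,$ and let $z\in A_j.$ Then $z\bmod\hbar=b^q$ for some $b\in B.$ Moreover $T^kD_j(z)=\xi_b$ if $j=q,$ and $T^kD_j(z)=0$ if $j<q.$
\end{lemma}
\begin{proof}
We use induction on $j,$ the case $j=1$ being clear. Let $j\geq2.$ If $j-1>q/p,$ the first assertion is part of the induction hypothesis. If $j-1=q/p,$ then $z\bmod\hbar=b_1^{q/p}$ with $\xi_{b_1}=T^{k-1}D_{j-1}(z)=0.$ So $db_1=0,$ and $b_1$ is a $p$-th power. This proves the first assertion.

Write $z=\tilde b^q+\hbar w.$ As $\tilde b^q\in A_j,$ we have $w\in A_{j-1}$ and
$$D_j(z)=D_j(\tilde b^q)+D_{j-1}(w).$$
The induction hypothesis gives $T^kD_{j-1}(w)=0.$ (If $j-1=q/p,$ it says that $T^{k-1}D_{j-1}(w)$ is Hamiltonian.) Finally, $D_j(\tilde b^q)$ is $0$ for $j<q$ and is $\xi_b^q$ for $j=q,$ and $T^k(\xi_b^q)=\xi_b$ by Lemma \ref{cartier}.
\end{proof}

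\begin{proof}[Proof of Theorem \ref{simple}]
Let $I\subset A$ be a two-sided ideal such that $A/I$ is torsion-free, and let $\fa_0$ be its image in $B.$ It suffices to show that $I=0$ or $I=A.$ We prove the following statement by induction on $j,$ where $q=p^k$ is the least power of $p$ with $q\geq j.$

\begin{enumerate}
\item[$(E_j)$] There is an ideal $\fa_k$ with $\fa_0=\fa_k^{[q]},$ and for each $b\in\fa_k$ the element $b^q$ has a lift in $I\cap A_j.$
\end{enumerate}

The statement $(E_1)$ is trivial. Assume $(E_1),\dots,(E_j).$ Then $\fa_{i-1}=\fa_i^{[p]}$ for $1\leq i\leq k.$ If $z\in I\cap A_j,$ then $[z,A]\subset I\cap\hbar^jA=\hbar^jI.$ So $D_j(z)$ takes values in $\fa_0.$ By Lemmas \ref{cartier} and \ref{central},
\begin{equation}\label{values}
T^iD_j(z)\text{ takes values in }\fa_i\quad\text{for }0\leq i\leq k.
\end{equation}

Suppose that $j=q.$ Then \eqref{values} and Lemma \ref{central} show that $\xi_b$ takes values in $\fa_k$ for all $b\in\fa_k.$ Thus $\fa_k$ is a Poisson ideal, and $\fa_k=\fa_{k+1}^{[p]}$ for some ideal $\fa_{k+1}.$ The elements that have to be lifted for $(E_{j+1})$ are then of the form $b^q$ with $b\in\fa_k\cap B^p,$ and for these $\xi_b=0.$ If $j<q,$ the elements to be lifted are the $b^q$ with $b\in\fa_k.$ In both cases, by $(E_j)$ and Lemma \ref{central}, each of them has a lift $z\in I\cap A_j$ with $T^kD_j(z)=0.$

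Choose such a lift $z,$ and an integer $i\geq0$ with $T^iD_j(z)=0,$ so that $i$ is as small as possible. Suppose that $i>0.$ By \eqref{values} and Lemma \ref{cartier}(2), we have $T^{i-1}D_j(z)=\xi_h$ with $h\in\fa_{i-1}.$ Put $t=p^{i-1};$ then $t\leq q/p<j.$ By $(E_t)$ the element $h^t$ has a lift $w\in I\cap A_t,$ and $T^{i-1}D_t(w)=\xi_h$ by Lemma \ref{central}. Hence
$$z'=z-\hbar^{j-t}w\in I\cap A_j$$
has the same reduction as $z$ and satisfies $T^{i-1}D_j(z')=0.$ This contradicts the choice of $i.$ So $i=0,$ that is, $z\in A_{j+1}.$ This proves $(E_{j+1}).$

We have shown that $\fa_0=\fa_k^{[p^k]}$ for all $k.$ If $\fa_0=B,$ then $I$ contains a unit, because $A$ is complete. Otherwise $\fa_0$ lies in a maximal ideal $\mathfrak n,$ and so does every $\fa_k.$ Then $\fa_0\subset\bigcap_k\mathfrak n^{p^k}=0.$ Therefore $I=\hbar I,$ and $I=0.$
\end{proof}

The theorem has the following local consequence.

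\begin{cor}
Let $(X,\omega)$ be an affine symplectic variety of positive dimension over $\kk,$ and let $A$ be a topologically free $\kk[[\hbar]]$-algebra quantizing it. Let $M$ be an $A$-module which is free of finite rank over $\kk[[\hbar]].$ Then $C(\omega)$ is degenerate at every point of the support of $M/\hbar M.$
\end{cor}
\begin{proof}
Suppose that $C(\omega)$ is nondegenerate at a point $y$ of the support. Choose $f\in\kk[X]$ with $f(y)\neq0$ such that $X_f$ is connected and $C(\omega)$ is nondegenerate on $X_f.$ Apply Lemma \ref{localize} to the set $S$ of powers of $f.$ Then $M_S[\hbar^{-1}]$ is a nonzero $A_S[\hbar^{-1}]$-module of finite dimension over $\kk((\hbar)).$ This is impossible, since $A_S[\hbar^{-1}]$ is infinite dimensional and is simple by Theorem \ref{simple}.
\end{proof}

In particular, for surfaces satisfying the hypothesis of Theorem \ref{simple}, Bernstein's inequality holds without the term $v_p(m).$ We have not proved this in higher dimension.

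\end{document}
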